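# Scaling Limits of Sturm–Liouville Point Processes: Rough Coefficients and Sharp Rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bornemann showed that the negative spectral projections of smooth Sturm–Liouville operators converge, after rescaling, to the Dyson, Airy and Bessel projections in the strong operator topology. We prove that the kernels converge locally uniformly, their compressions in trace norm, and the point processes in total variation. It suffices that the rescaled coefficients converge weakly in $L^1_{\rm loc}$. In the bulk and at the soft edge this condition on the potential is also necessary within a natural class. We then obtain sharp error bounds at all three scalings. The rates $h$ and $h^{1/3}$, known for $C^\infty$ potentials, hold for $C^{1,\beta}$ potentials with $\beta>0$ in the bulk and $\beta>1/2$ at the soft edge. For $C^{0,\beta}$ coefficients the optimal bulk rate is $h^\beta\log(1/h)$.

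## 1 Introduction

On an interval $\Lambda=(a,b)$, let
$$\tau u=-(pu')'+qu,\qquad p>0\ \text{a.e.},\qquad 1/p,\ q\in L^1_{\rm loc}(\Lambda;\mathbb R).$$
We call a selfadjoint realization $L$ of $\tau$ *admissible* if it commutes with complex conjugation and $\chi_{(-\infty,0)}(L)$ has finite rank. In terms of real orthonormal eigenfunctions, this projection has the kernel
$$K(x,y)=\sum_{\lambda_j<0}\phi_j(x)\phi_j(y).$$
It defines a determinantal point process with correlation functions $\det K(x_i,x_j)$ and gap probabilities $\det(I-\chi_JK\chi_J)$.

Scaling limits arise from operators
$$Hu=-h^2(pu')'+Vu,\qquad h\to0, \tag{1.1}$$
whose coefficients may depend on $h$. Substitute $s=t+\sigma x$ and multiply by $\sigma^2/(h^2P)$, where $P>0$. The result is an admissible operator with coefficients and kernel
$$\tilde p(x)=\frac{p(t+\sigma x)}{P},\qquad \tilde q(x)=\frac{\sigma^2V(t+\sigma x)}{h^2P},\qquad \tilde K(x,y)=|\sigma|K(t+\sigma x,t+\sigma y). \tag{1.2}$$

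### The operator method

Borodin and Olshanski [4] proposed to obtain the limit of a kernel from the limit of the underlying operator. Bornemann [3, Theorem 1.3] did so for smooth Sturm–Liouville operators and proved strong convergence of the projections in the bulk, at the soft edge and at the hard edge.

Strong convergence does not by itself give convergence of gap probabilities, or of the kernel at a single point. These two gaps are isolated as conditions (1.3) and (1.4) in [3]. Both are left unproved there, and the limit law for the density is conditional on the second.

### Earlier work on stronger modes of convergence

1. The closest result is due to Deleporte and Lambert [6]. They treat $-h^2\Delta+V$ in any dimension, with a fixed potential that is $C^\infty$ near the classically allowed region. They prove locally uniform convergence with errors $O(h)$ in the bulk and $O(h^{1/3})$ at the soft edge. See also Ivrii [11] for the diagonal of the kernel.
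2. For nonsmooth potentials, the semiclassical results known to us concern the counting function [13], or the density in weak or $L^p$ senses [5, 9]. They do not resolve the microscopic scale.
3. Pointwise asymptotics with a fixed singular potential are known in the high-energy limit [10, 12]. In that limit the potential is a lower-order term and there is no soft edge.
4. Necessary and sufficient conditions for universality of Christoffel–Darboux kernels are given in [8]. There the points lie on the spectral axis, so the problem is a different one.

### The main result

Suppose $q$ is bounded below near an endpoint. Call $u$ *approximable* there if, near the endpoint, it is a limit in the norm $(\int p|u'|^2+(1+|q|)|u|^2)^{1/2}$ of functions that vanish in a neighbourhood of the endpoint. We say that $L$ has the *Friedrichs condition* there if every $u\in D(L)$ is approximable. This is automatic in the limit point case. In the limit circle case it is the boundary condition given by the principal solution [14].

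We write $\rightharpoonup$ for weak convergence in $L^1$ on every compact subinterval of the limit interval. The three limit kernels are recalled in the appendix. The first theorem concerns operators that have already been rescaled.

**Theorem 1.1 (limits).** *Let $L_n$ be admissible on $(a_n,b_n)$, with coefficients $p_n,q_n$ and kernel $K_n$. The following limits hold locally uniformly.*

- ***Bulk.** If $(a_n,b_n)\to\mathbb R$, $1/p_n\rightharpoonup1$ and $q_n\rightharpoonup-\pi^2$, then $K_n\to K_{\rm Dyson}$. If instead $q_n\rightharpoonup c$ for any $c\in\mathbb R$, the limit is $\frac{\sin k(x-y)}{\pi(x-y)}$ with $k=\sqrt{\max(-c,0)}$.*
- ***Soft edge.** If $(a_n,b_n)\to\mathbb R$, $1/p_n\rightharpoonup1$ and $q_n\rightharpoonup x$, then $K_n\to K_{\rm Airy}$.*
- ***Hard edge.** Let $a_n=0$, $b_n\to\infty$, $1/p_n\rightharpoonup1/(4x)$ and $q_n\rightharpoonup\alpha^2/x-1$, with $\alpha\ge0$. Suppose that $p_n\ge c_0x$ and $q_n\ge-1/c_0$ on $(0,c_0)$ for some $c_0>0$, and that $L_n$ has the Friedrichs condition at $0$. Then $K_n\to K^{(\alpha)}_{\rm Bessel}$.*

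*In each case, let $J$ be a bounded subinterval of the limit interval. Then $K_n\chi_J$ converges in Hilbert–Schmidt norm, $\chi_JK_n\chi_J$ converges in trace norm, and the law of the points in $J$ converges in total variation. At the soft edge one may also take $J=(s,\infty)$, provided that $L_n$ has the Friedrichs condition at $b_n$ and*
$$\lim_{R\to\infty}\ \liminf_{n\to\infty}\ \operatorname*{ess\,inf}_{x>R}q_n(x)=\infty. \tag{1.3}$$

*Conversely, suppose that $(a_n,b_n)\to\mathbb R$, that $1/p_n\rightharpoonup1$, and that the $q_n$ are locally uniformly integrable. Then locally uniform convergence to $K_{\rm Dyson}$ implies $q_n\rightharpoonup-\pi^2$, and locally uniform convergence to $K_{\rm Airy}$ implies $q_n\rightharpoonup x$.*

For the error bounds, fix $A\ge2$, $C_0\ge1$, $d>0$ and $\beta\in(0,1]$. Let $\mathcal E$ be the maximum of $|\tilde K-K_\infty|$ on $[-A,A]^2$, or on $[1/A,A]^2$ at the hard edge, where $K_\infty$ is the relevant limit kernel. Implied constants and smallness thresholds depend only on $A,C_0,d,\beta$.

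**Theorem 1.2 (rates).** *Let the operator (1.1) be admissible and let $h$ be small.*

- ***Bulk.** On $I=[t-d,t+d]\subset\Lambda$, let $p$ and $-V$ be continuous with values in $[1/C_0,C_0]$. Let $\omega_1$ and $\omega_2$ be the suprema of $|f(s+u)-f(s)|$ and $|f(s+u)-2f(s)+f(s-u)|$ on $I$, over $f\in\{p,V\}$ and $|u|\le h$. Take $\sigma=\pi h\sqrt{p(t)/|V(t)|}$. If $\delta=h+\omega_1$ is small, then*
$$\mathcal E\lesssim\delta+\omega_2\log(1/\delta).$$
*In particular, $\mathcal E\lesssim h^\beta\log(1/h)$ for coefficients bounded in $C^{0,\beta}$, and $\mathcal E\lesssim h$ for coefficients bounded in $C^{1,\beta}$.*

- ***Soft edge.** On $I$, let $p,V$ be Lipschitz. Suppose that $p$ and the modulus of a number $V_1$ lie in $[1/C_0,C_0]$, and that*
$$|p'|\le C_0,\qquad |V(t)|\le C_0h,\qquad |V'(s)-V_1|\le C_0(|s-t|+h)^\beta .$$
*Take $\sigma=h^{2/3}(p(t)/V_1)^{1/3}$. Then*
$$\mathcal E\lesssim\begin{cases}h^{2\beta/3},&\beta<1/2,\\ h^{1/3}\log(1/h),&\beta=1/2,\\ h^{1/3},&\beta>1/2.\end{cases}$$

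- ***Hard edge.** Let $\Lambda=(0,b)$ with $b>d$, and impose the Friedrichs condition at $0$. On $(0,d]$, let $V=h^2\gamma^2/s+U+h^2B$. Suppose that $0\le\gamma\le C_0$, that $|B|\le C_0$, that $p$ and $U$ have norms at most $C_0$ in $C^2[0,d]$, and that*
$$p(0)=0,\qquad p(s)\ge s/C_0,\qquad U(0)\le-1/C_0.$$
*Take $t=0$, $\sigma=h^2p'(0)/(4|U(0)|)$ and $\alpha=2\gamma/\sqrt{p'(0)}$. Then $\mathcal E\lesssim h$.*

**Theorem 1.3 (optimality).**

1. *For each $\beta\in(0,1]$ there is $V\in C^{0,\beta}[-1,1]$ with $V(0)=-1$ and the following property. For $p=1$ and Dirichlet conditions, the bulk kernel at $t=0$ satisfies, along a sequence $h\to0$,*
$$\tilde K(0,0)=1-\Big(\frac\beta{16}+o(1)\Big)h^\beta\log(1/h).$$
2. *If $p=1$ and $V(s)=s+|s|^{1+\beta}$ near $0$, then $\mathcal E\gtrsim h^{2\beta/3}$ at the soft edge $t=0$.*
3. *The orders $h$, $h^{1/3}$ and $h$ in the three regimes cannot be improved even for polynomial coefficients.*

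**Remark 1.4.** In dimension one, Theorem 1.2 replaces the $C^\infty$ hypothesis of [6] by Hölder conditions whose exponents cannot be lowered. It also admits variable $p$, $h$-dependent coefficients and hard edges. For example, the bulk rate $O(h)$ holds in every class $C^{1,\beta}$ and fails for a Lipschitz potential.

We make no claim in higher dimensions and give no rate on unbounded $J$. We also do not decide whether the logarithm at the soft edge is needed when $\beta=1/2$.

### Outline of the paper

Section 2 proves Theorem 1.1. Its idea is to write $K$ as a contour integral of the Green's kernel and to control the far negative spectrum by a local argument. Section 3 inserts approximate Green's kernels into the same formula and proves Theorem 1.2. Section 4 proves Theorem 1.3. Section 5 applies the results to the operators of [3] and to fixed rough coefficients.

Several tools are classical. The contour formula is Pleijel's [17]. Continuous dependence of Weyl solutions on rescaled coefficients is used in [2, 7]. Local control of the negative spectrum goes back to Marchenko [12]. The approximate solutions are of Liouville–Green and Langer type [15]. The resonance behind Theorem 1.3(1) is that of the Peierls instability [16].

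## 2 Proof of the limit theorem

### Preparatory Step 1: Green's kernels

Let $L$ be a real selfadjoint realization of $\tau$, and write $\eta=\operatorname{Im}z>0$ throughout. The resolvent has a continuous symmetric kernel $G_z$ [19]. The function $u=G_z(\cdot,y)$ lies in $L^2$ and solves $\tau u=zu$ off $y$. Its quasi-derivative $pu'$ jumps by $-1$ at $y$, and near each endpoint it agrees with an element of $D(L)$.

With $E_\lambda$ the spectral resolution of $L$, put
$$d\mu_{xy}=(1+\lambda^2)\,d\langle E_\lambda G_i(x,\cdot),G_i(y,\cdot)\rangle .$$
This is a real measure, and $2|\mu_{xy}|\le\mu_{xx}+\mu_{yy}$. The resolvent identity gives
$$\eta\|G_z(x,\cdot)\|^2=\operatorname{Im}G_z(x,x),\qquad G_z(x,y)=\operatorname{Re}G_i(x,y)+\int\Big(\frac1{\lambda-z}-\frac\lambda{1+\lambda^2}\Big)d\mu_{xy}. \tag{2.1}$$
If $L$ is admissible, then $\mu_{xy}=\sum_j\phi_j(x)\phi_j(y)\delta_{\lambda_j}$ on $(-\infty,0)$. Hence $K(x,y)=\mu_{xy}((-\infty,0))$.

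A *parametrix with pole $y$* is a continuous function $F$ with the following properties:

- $F$ and $pF'$ are locally absolutely continuous off $y$, and $pF'$ jumps by $-1$ at $y$;
- the residual $r=(\tau-z)F$, computed off $y$, lies in $L^2$;
- near each endpoint, either $F$ vanishes, or $L$ has the Friedrichs condition and $F$ is approximable.

We put $b(z)=\|r\|/\sqrt\eta$.

**Lemma 2.1.** *For a parametrix with pole $y$,*
$$|G_z(x,y)-F(x)|\le b(z)\sqrt{\operatorname{Im}G_z(x,x)},\qquad \operatorname{Im}G_z(y,y)\le2|F(y)|+b(z)^2 .$$
*If $p$, $1/p$ and $|q|$ are at most $C$ on $[y-1,y+1]\subset\Lambda$, then $\operatorname{Im}G_i(y,y)$ is bounded in terms of $C$.*

*Proof.* The function $F-G_z(\cdot,y)$ lies in $D(L)$, and $L-z$ maps it to $r$. It therefore equals $\int G_z(\cdot,s)r(s)\,ds$. Cauchy–Schwarz and (2.1) give the first inequality. For $x=y$ and $X=\operatorname{Im}G_z(y,y)$ it yields $X\le|F(y)|+b^2/2+X/2$, which is the second.

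For the last claim take $F=-\frac12|S|\chi_0(S)$. Here $S(x)=\int_y^x1/p$, and $\chi_0$ is a smooth cutoff with small support that equals $1$ near $0$. Then $F(y)=0$ and $r$ is bounded. ∎

### Preparatory Step 2: the contour formula

For $0<\eta_0<M$, let $\Gamma$ be the polygonal path through the points $-M+i\eta_0$, $-M+iM$, $iM$, $i\eta_0$, in this order.

**Lemma 2.2 (Pleijel).** *With an absolute constant $C$,*
$$\Big|\mu_{xy}([-M,0))-\frac1\pi\operatorname{Im}\int_\Gamma G_z(x,y)\,dz\Big|\le C\eta_0\max|G_z(x',y')|.$$
*The maximum is over $x',y'\in\{x,y\}$ and the two endpoints $z$ of $\Gamma$.*

*Proof.* With $s=(\lambda-a)/\eta_0$,
$$\chi_{(-\infty,a)}(\lambda)=\frac12-\frac{\arctan s}\pi-\frac{s}{\pi(1+s^2)}+O\Big(\frac1{1+s^2}\Big).$$
Subtract the case $a=-M$ from the case $a=0$ and integrate against $\mu_{xy}$. By (2.1), the arctangents give $\pi^{-1}\int_{-M}^0\operatorname{Im}G_{\lambda+i\eta_0}\,d\lambda$. By Cauchy's theorem this is the stated integral over $\Gamma$. The next terms give $\eta_0/\pi$ times a difference of values of $\operatorname{Re}G_z(x,y)$ at the endpoints. The remainders are bounded by $C\eta_0\operatorname{Im}(G_z(x,x)+G_z(y,y))$ at the endpoints. ∎

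### Preparatory Step 3: the far negative spectrum

**Lemma 2.3.** *Let $L$ be admissible and $I=[x-5\ell,x+5\ell]\subset\Lambda$. Suppose that $\int1/p\ge m$ on each of the ten consecutive subintervals of length $\ell$. Suppose also that some $\psi$ satisfies $\frac12\le\psi\le2$ and $\tau\psi\ge\lambda_0\psi$ on $I$. Then, for $M\ge2|\lambda_0|+1$,*
$$\mu_{xx}((-\infty,-M))\le\frac{C}{M^2m^4\ell^5}\int_I\operatorname{Im}G_i(s,s)\,ds,$$
*with an absolute constant $C$.*

*Proof.* Let $\lambda_j<-M$, and put $v=\phi_j/\psi$ and $\kappa=\lambda_0-\lambda_j\ge|\lambda_j|/2$. Wherever $v\ge0$,
$$(p\psi^2v')'=(\tau\psi-\lambda_j\psi)\psi v\ge\kappa\psi^2v .$$
We may assume $\phi_j(x)\ne0$. After a change of sign and a reflection, $v(x)>0$ and $(p\psi^2v')(x)\ge0$. Then both $v$ and $p\psi^2v'$ increase to the right of $x$.

Integrating over two consecutive subintervals gives $v(x+2\ell)\ge\kappa\ell m\,v(x)/16$. Repeating this and integrating $v^2$ over the last subinterval gives
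$$\int_I\phi_j^2\ge c\,\ell(\kappa\ell m)^4\phi_j(x)^2 .$$
Now sum over $j$, using $\lambda_j^{-4}\le2M^{-2}(1+\lambda_j^2)^{-1}$ and $\sum_j\phi_j(s)^2/(1+\lambda_j^2)\le\operatorname{Im}G_i(s,s)$. ∎

### Preparatory Step 4: an energy identity

Suppose $L$ has the Friedrichs condition at an endpoint. Let $\chi$ equal $1$ near that endpoint, be affine in $\int1/p$ on a compact interval $I$, and vanish beyond $I$. Then $\int p\chi'^2=(\int_I1/p)^{-1}$.

Let $u$ solve $\tau u=zu$ on the support of $\chi$ and agree near the endpoint with an element of $D(L)$. Testing the equation with $\chi^2\bar u$ produces no boundary term, and we get
$$\int p|(\chi u)'|^2+(q-\operatorname{Re}z)|\chi u|^2=\int p\chi'^2|u|^2. \tag{2.2}$$

We apply this at the hard edge of Theorem 1.1. Take $I=[\delta/2,\delta]$ with $\delta\le\min(c_0,c_0^2/2)$, and put $w=\chi u$. By Cauchy–Schwarz,
$$|w(x)|^2\le c_0^{-1}\log(\delta/x)\int p_n|w'|^2 .$$
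Hence $c_0^{-1}\int|w|^2\le\frac12\int p_n|w'|^2$. For $\operatorname{Re}z\le0$, identity (2.2) therefore gives
$$\int p_n|w'|^2\le2\int p_n\chi'^2|u|^2,\qquad |u(x)|^2\le\frac{2\log(\delta/x)}{c_0}\int p_n\chi'^2|u|^2\quad(x\le\delta/2). \tag{2.3}$$

### Limit Step 1: convergence of the Green's kernels

Let $G^\infty_z$ be the Green's kernel of the limit operator, as given in the appendix. We show that $G^n_z(x,y)\to G^\infty_z(x,y)$ locally uniformly in $x,y$ and in $z\in\{\operatorname{Im}z>0,\ \operatorname{Re}z\le0\}$. Take $z_n\to z$ and $y_n\to y$, and put $g_n=G^n_{z_n}(\cdot,y_n)$.

Solutions of $\tau_nu=z_nu$ with convergent initial data converge locally uniformly, together with their quasi-derivatives. Indeed, Gronwall's inequality bounds them. Weakly convergent sequences in $L^1$ are uniformly integrable, which gives equicontinuity. Weak convergence then identifies the limit in the integral equation.

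Write $g_n=A_nu_n+B_nv_n+f_n$. Here $u_n,v_n$ is a fundamental system normalized at a fixed point. The function $f_n$ vanishes to the left of $y_n$, and to the right it is the solution with data $(f_n,p_nf_n')=(0,-1)$ at $y_n$.

The limits of $u_n$ and $v_n$ are linearly independent, so $|A_n|+|B_n|\lesssim1+\|g_n\|$. By (2.1),
$$\|g_n\|^2\lesssim|g_n(y_n)|\lesssim1+\|g_n\|.$$
Thus $\|g_n\|$, $A_n$ and $B_n$ are bounded. Any subsequential limit $g$ lies in $L^2$ by Fatou's lemma, and $g-G_z^\infty(\cdot,y)$ is an $L^2$ solution of the homogeneous limit equation.

In the bulk and at the soft edge both endpoints are limit point, so this solution is zero.

At the hard edge it is a multiple of $H^{(1)}_\alpha(\sqrt{(1+z)x})$, for which $\int_0x|u'|^2$ diverges. On the other hand, (2.3) with $\delta<y$ bounds $\int_0^{\delta/2}|p_ng_n'|^2/p_n$ uniformly in $n$. Passing to the limit on compact subintervals shows that $\int_0x|g'|^2$ converges. The same integral converges for $G_z^\infty(\cdot,y)$. So the multiple is zero in this case too.

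### Limit Step 2: convergence of the kernels

Let $x_n\to x$ and $y_n\to y$. Apply Lemma 2.3 at $x_n$ and at $y_n$, with $\lambda_0=0$ and with $\psi$ the solution of $\tau_n\psi=0$ with data $(1,0)$ at that point. By the convergence of solutions and of $1/p_n$, we can choose $\ell$ and $m>0$ independently of $n$. By Limit Step 1, $\operatorname{Im}G^n_i(s,s)$ is locally bounded uniformly in $n$. Hence
$$|\mu^n_{x_ny_n}|((-\infty,-M))\lesssim M^{-2}.$$

For fixed $M$ and $\eta_0$, Lemma 2.2 and Limit Step 1 give
$$\limsup_n\big|\mu^n_{x_ny_n}([-M,0))-\mu^\infty_{xy}([-M,0))\big|\le C\eta_0\max|G^\infty_z(x',y')|.$$
The limit measures have no atoms, so by (2.1) the right side tends to zero with $\eta_0$. Letting $M\to\infty$ gives $K_n(x_n,y_n)\to K_\infty(x,y)$. Since $K_\infty$ is continuous, the convergence is locally uniform.

### Limit Step 3: trace norm and total variation

Extend $K_n$ by zero. We claim that $K_n(x,x)\to K_\infty(x,x)$ in $L^1(J)$. Only two kinds of endpoint need attention.

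At the hard edge, summing (2.3) over the eigenfunctions gives $K_n(x,x)\lesssim\log(\delta/x)$ for $x\le\delta/2$. This bound is integrable.

At the soft edge, assume (1.3) and choose $R_0$ such that eventually $q_n\ge0$ on $x>R_0$. Sum (2.2) over the eigenfunctions, with $I=[R_0,R_0+1]$. For $R>R_0+1$ this gives
$$\Big(\operatorname*{ess\,inf}_{x>R}q_n\Big)\int_R^\infty K_n(x,x)\,dx\le\int p_n\chi'^2K_n(x,x)\,dx\le C .$$
So the tails are uniformly small, and the claim follows.

The functions $K_n(x,y)\chi_J(y)$ converge pointwise. Since we are dealing with projections, their squared $L^2$ norms are $\int_JK_n(y,y)\,dy$, and these converge to the squared norm of the limit. Therefore $K_n\chi_J$ converges in Hilbert–Schmidt norm. It follows that $\chi_JK_n\chi_J=(K_n\chi_J)^*(K_n\chi_J)$ converges in trace norm.

The correlation functions $\rho^n_m=\det(K_n(x_i,x_j))_{i,j\le m}$ converge pointwise and are bounded by $\prod_iK_n(x_i,x_i)$. Hence they converge in $L^1(J^m)$, with norms at most $C^m$. By inclusion–exclusion for the Janossy densities, the total variation distance is at most
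$$\sum_{m\ge1}\frac{2^m}{m!}\,\|\rho_m^n-\rho_m^\infty\|_{L^1(J^m)} .$$
This tends to zero by dominated convergence.

### Limit Step 4: the converse

Let $q_\infty$ be $-\pi^2$ or $x$. By the Dunford–Pettis theorem, it suffices to show that every weak subsequential limit $q$ of $q_n$ equals $q_\infty$.

For compactly supported test functions $f,g$ of $\tau_n$, Lagrange's identity applied to each eigenfunction gives
$$\iint K_n(x,y)\big[(\tau_nf)(x)g(y)-f(x)(\tau_ng)(y)\big]\,dx\,dy=0. \tag{2.4}$$

Given $f\in C_0^\infty$, define $f_n$ by $p_nf_n'=f'-c_n\theta$. Here $\theta\ge0$ is a fixed bump function, and $c_n$ is chosen so that $f_n$ has compact support. Then $c_n\to0$, $f_n\to f$ uniformly, and $\tau_nf_n\rightharpoonup-f''+qf$. Treat $g$ in the same way.

Passing to the limit, (2.4) holds for $K_\infty$ and $-d^2/dx^2+q$. It also holds for $K_\infty$ and $-d^2/dx^2+q_\infty$. With $W=q-q_\infty$, subtraction gives
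$$K_\infty(x,y)\,(W(x)-W(y))=0\quad\text{a.e.}$$
The kernel $K_\infty$ is real analytic and not identically zero, so $W$ is a constant $c$.

The direct part of the theorem, translated in the Airy case, now identifies the limit of $K_n$ as the kernel for the potential $q_\infty+c$. Its value at $(0,0)$ differs from $K_\infty(0,0)$ unless $c=0$. This completes the proof of Theorem 1.1. ∎

## 3 Proof of the error bounds

We drop the tildes. In each case $G_z$ and the model kernel $G^\infty_z$ will be bounded at the endpoints of $\Gamma$. Lemma 2.2 then gives
$$|K(x,y)-K_\infty(x,y)|\lesssim\eta_0+\int_\Gamma|G_z(x,y)-G_z^\infty(x,y)|\,|dz|+T. \tag{3.1}$$
Here $T$ is the mass of $(-\infty,-M)$ under $\mu_{xx}+\mu_{yy}+\mu^\infty_{xx}+\mu^\infty_{yy}$.

### Rate Step 1: the bulk

Rescale with $\sigma=h$ and $P=1$. This differs from the stated scaling by a bounded dilation. The coefficients $p,q$ are now controlled on $|x|\le R=d/h$. The model operator has the constant coefficients $p(0),q(0)$.

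Take $M=2C_0+1$ and $\eta_0=C_1\delta$, with $C_1$ large. Lemmas 2.1 and 2.3, with $\psi=1$ and $\ell=R/10$, give $T\lesssim R^{-8}$.

Let $\bar p,\bar q$ be the convolutions of $p,q$ with $(1-|x|)_+$. Then $\bar p''$ is the second difference of $p$ with step $1$, and
$$|p-\bar p|+|\bar p''|\lesssim\omega_2,\qquad|\bar p'|\lesssim\omega_1 .$$
The same bounds hold for $q$. Note also that $\omega_2\le2\omega_1$.

For $z\in\Gamma$ put
$$\kappa=\sqrt{\bar p(\bar q-z)},\qquad a=-\frac{\bar p\kappa'}{2\kappa},\qquad m_\pm=\mp\kappa+a .$$
We have $|\kappa|\asymp1$, $\operatorname{Re}\kappa\ge c\eta$, $a=O(\omega_1)$ and $a'=O(\omega_2+\omega_1^2)$. Direct substitution gives
$$m_\pm'+\frac{m_\pm^2}p-(q-z)=a'+\frac{a^2}{\bar p}+m_\pm^2\Big(\frac1p-\frac1{\bar p}\Big)+\bar q-q=O(\omega_2+\omega_1^2). \tag{3.2}$$

Define
$$F_0(x)=\frac1{2\kappa(y)}\exp\int_y^x\frac{m_\pm}p\qquad\text{for }\pm(x-y)\ge0 .$$
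Then $pF_0'=m_\pm F_0$ jumps by $-1$ at $y$, and $(\tau-z)F_0$ is $-F_0$ times the expression (3.2). For $C_1$ large, $|F_0|\lesssim e^{-c\eta|x-y|}$.

Put $F=\chi F_0$ with $\chi=\chi_0(R^{-1}\int_0^x1/p)$, where the smooth cutoff $\chi_0$ has small support and equals $1$ near $0$. The additional residual is $-2\chi'pF_0'-(p\chi')'F_0$. It is $O(R^{-1}e^{-c\eta R})$ on a set of length $O(R)$. Thus
$$b(z)\lesssim\frac{\omega_2+\omega_1^2}\eta+\frac{e^{-c\eta R}}{\sqrt{\eta R}}\lesssim1. \tag{3.3}$$

For bounded $x,y$, Lemma 2.1 gives $|G_z(x,y)-F(x)|\lesssim b(z)$. Also $F(x)=G^\infty_z(x,y)+O(\omega_1)$. The last fraction in (3.3) has integral $O(1/R)$ over $\Gamma$. So (3.1) yields
$$\mathcal E\lesssim\delta+(\omega_2+\omega_1^2)\log(1/\delta).$$
Since $\omega_1^2\log(1/\delta)\lesssim\delta$, this is the assertion.

### Rate Step 2: the soft edge

The potential has a zero within $O(h)$ of $t$. Centring there shifts the rescaled variable by $O(h^{1/3})$, which is within the asserted error. We take $P=p(t)$ in (1.2).

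Put $\varepsilon=h^{2\beta/3}$ and $\varepsilon_x=\varepsilon\langle x\rangle^\beta$, where $\langle x\rangle=(1+|x|^2)^{1/2}$. On $|x|\le R=d'h^{-2/3}$ we have
$$p=1+O(h^{2/3}\langle x\rangle),\qquad p'=O(h^{2/3}),\qquad q(0)=0,\qquad q'=1+O(\varepsilon_x).$$
We fix $d'$ so small that $\varepsilon_x$ is small on this window. Note that $h^{2/3}\langle x\rangle\lesssim\varepsilon_x$ there.

Take $M=h^{-1/3}$ and $\eta_0=\varepsilon+h^{1/3}$. Lemma 2.3 with $\psi=1$ and $\ell=1$, together with the decay of $\operatorname{Ai}$, gives $T\lesssim h^{2/3}$.

*The parametrix.* Let $\theta$ be a smooth cutoff with $\theta=0$ on $[-A-1,\infty)$ and $\theta=1$ on $(-\infty,-A-2]$. Put $w=x+\theta(q/p-x)$. Define $\zeta(x)=x$ for $x\ge-A-1$, and otherwise define $\zeta<0$ by
$$|\zeta|^{3/2}=(A+1)^{3/2}+\frac32\int_x^{-A-1}|w|^{1/2}.$$
Then $\zeta\zeta'^2=w$. For $x\le-A-1$ we have $w=x(1+O(\varepsilon_x))$ and $w'=1+O(\varepsilon_x)$. Hence $\zeta=x(1+O(\varepsilon_x))$, $\zeta'=1+O(\varepsilon_x)$, and
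$$2\zeta''/\zeta'=w'/w-\zeta'/\zeta=O(\varepsilon_x/|x|).$$
On the whole window, therefore,
$$1-p\zeta'^2=O(\varepsilon_x),\qquad(p\zeta')'=O(\varepsilon_x/\langle x\rangle). \tag{3.4}$$
On $|x|\le A+1$ both quantities are $O(h^{2/3})$.

For $|y|\le A$, write $g=G^\infty_z(\cdot,y)$ and put $F=\chi\,g(\zeta)/p(y)$. Here $\chi$ is a smooth cutoff at scale $R$, supported in the window. This is a parametrix, and off $y$
$$(\tau-z)\,g(\zeta)=-(p\zeta')'g'(\zeta)+\big[(1-\theta)(q-px)-z(1-p\zeta'^2)\big]g(\zeta). \tag{3.5}$$
Since $\varepsilon_x\asymp1$ where $\chi'\ne0$, the cutoff adds only $O(\varepsilon_x/\langle x\rangle)(|g|+|g'|)$. We estimate $g$ and $g'$ by (A.2), whose exponent we call $\Phi$.

*The part $z=i\eta$, $\eta_0\le\eta\le1$.* Here $\Phi\ge c\eta\sqrt{|x|}-C$ for $x<0$, and $\Phi\ge cx^{3/2}-C$ for $x>0$. On $x>0$ the residual has norm $O(\varepsilon)$. On $x<0$, (3.4) and (3.5) give
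$$|r|\lesssim\varepsilon\langle x\rangle^{\beta-1/4}\big(\langle x\rangle^{-1/2}+\eta\big)e^{-c\eta\sqrt{|x|}}\lesssim\varepsilon\langle x\rangle^{\beta-3/4}e^{-c\eta\sqrt{|x|}/2}.$$
With $\beta'=\max(\beta,1/3)$, this yields $\|r\|^2\lesssim\varepsilon^2\eta^{1-4\beta'}$. So $b(z)\lesssim\varepsilon\eta^{-2\beta'}\lesssim1$.

By Lemma 2.1, $|G_z(x,y)-F(x)|\lesssim\varepsilon\eta^{-2\beta'}$ for $|x|,|y|\le A$. The integral over $\eta_0\le\eta\le1$ is

- $O(\varepsilon)$ if $\beta<1/2$;
- $O(\varepsilon\log(1/h))$ if $\beta=1/2$;
- $O(\varepsilon\eta_0^{1-2\beta})=O(h^{1/3})$ if $\beta>1/2$.

*The part $|z|\ge1$.* We claim that
$$\Phi\ge c\sqrt{|z|}\,|x-y|\quad(|x-y|\le1),\qquad\Phi\ge c\sqrt{|z|}+c\sqrt{|x|}-C\quad(|x-y|>1).$$
On the right and top sides of $\Gamma$ we have $\eta\ge|z|/\sqrt2$, and the claim follows from
$$\operatorname{Re}\sqrt{s-z}\ge\frac{\eta}{2|s-z|^{1/2}} .$$
On the left side, $\operatorname{Re}\sqrt{s-z}\ge\sqrt{M/2}$ for $s\ge-M/2$. So $\Phi\ge c\sqrt M\min(|\zeta-y|,M)$, and the claim follows from $\sqrt{|x|}\lesssim M$.

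For $|x-y|\le1$, (3.5) now gives
$$|r|\lesssim(\varepsilon+h^{2/3}|z|)\,|z|^{-1/2}e^{-c\sqrt{|z|}\,|x-y|}.$$
Elsewhere $|r|\lesssim\varepsilon e^{-c'\sqrt{|z|}-c'\sqrt{|x|}}$. As $h^{2/3}|z|\lesssim h^{1/3}$, we obtain $b(z)\lesssim\eta_0|z|^{-3/4}\eta^{-1/2}$.

Since $|F(y)|\lesssim|z|^{-1/2}$, Lemma 2.1 gives first $\operatorname{Im}G_z(y,y)\lesssim|z|^{-1/2}$ for all $|y|\le A$, and then
$$|G_z(x,y)-F(x)|\lesssim\eta_0|z|^{-1}\eta^{-1/2}.$$
The integral over this part of $\Gamma$ is $O(\eta_0)$.

Finally, $F(x)=G^\infty_z(x,y)(1+O(h^{2/3}))$ for $|x|,|y|\le A$. This contributes $O(h^{2/3}M^{1/2})=O(h^{1/2})$. Now (3.1) proves the assertion.

### Rate Step 3: the hard edge

After dividing $H$ by $|U(0)|$ and redefining $h$, we may assume $U(0)=-1$. Apply the unitary Liouville transformation
$$\rho=h^{-1}\int_0^sp^{-1/2},\qquad v=h^{1/2}p^{1/4}u,$$
continuing the change of variable affinely after a smooth transition in $[d/2,d]$.

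The transformation adds $h^2(p''/4-p'^2/(16p))$ to the potential, and $h^2\rho^2=4s(1+O(s))/p'(0)$. On $0<\rho\le R=d'/h$ the operator therefore becomes
$$-v''+\Big(\frac{\alpha^2-1/4}{\rho^2}+Q+O(h^2)\Big)v,\qquad Q(\rho)=U(s).$$
Here $Q(0)=-1$, $Q'=O(h^2\rho)$ and $Q''=O(h^2)$. We take $d'$ small, so that $Q$ stays close to $-1$. We also take $M=7$ and $\eta_0=h$.

*The tail.* Let $u$ be an eigenfunction with eigenvalue $\lambda<-M$. On the window, the Friedrichs condition gives
$$h^2puu'(s)=\int_0^s\big(h^2pu'^2+(V-\lambda)u^2\big)\ge0 .$$
Thus $u^2$ is nondecreasing. Since $p\asymp s$, we get $v(\rho)^2\lesssim v(R/2)^2$ for $\rho\le R/2$. Lemma 2.3 at the point $R/2$, with $\psi=1$, $\lambda_0=-3$ and $\ell=R/20$, gives $T\lesssim R^{-8}$.

*The parametrix.* For $z\in\Gamma$ put
$$k=\sqrt{z-Q},\qquad\varphi=\int_0^\rho k=k\rho\,(1+O(h^2\rho^2)),\qquad u_Z=(\varphi/k)^{1/2}Z_\alpha(\varphi),$$
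where $Z$ is $J$ or $H^{(1)}$. By Bessel's equation, $(\tau-z)u_Z$ equals $u_Z$ times
$$-k^{1/2}(k^{-1/2})''+(\alpha^2-\tfrac14)\Big(\frac1{\rho^2}-\frac{k^2}{\varphi^2}\Big)+O(h^2)=O(h^2).$$

The Wronskian $u_Ju_H'-u_J'u_H$ is $2i/\pi$. Hence
$$F_0(\rho)=\frac{i\pi}2\,u_J(\min(\rho,y))\,u_H(\max(\rho,y))$$
has the required jump. In the original variable, $u_J$ is $s^{\alpha/2}$ times a Lipschitz function. It is bounded and has finite energy, so it is approximable by means of logarithmic cutoffs.

In the first quadrant, $|\sqrt\varphi J_\alpha(\varphi)|\lesssim e^{\operatorname{Im}\varphi}$. There, for $|\varphi|\gtrsim1$, both $\sqrt\varphi H^{(1)}_\alpha(\varphi)$ and its derivative are $O(e^{-\operatorname{Im}\varphi})$ [15]. Since $\operatorname{Im}k\ge c\eta$, for $y\asymp1$ we get $|F_0|\lesssim e^{-c\eta|\rho-y|}$. The same bound holds for $F_0'$ when $\rho>y$.

Cutting off at scale $R$ as in Rate Step 1 gives
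$$b(z)\lesssim\frac{h^2}\eta+\frac{e^{-c\eta R}}{\sqrt{\eta R}} .$$
For $\rho,y\asymp1$, the function $F_0$ differs by $O(h^2)$ from the same expression with $Q\equiv-1$. That expression is the Green's kernel of the model operator in the variable $\rho=\sqrt x$.

By (3.1), the transformed kernel is $2\sqrt{\rho y}\,K^{(\alpha)}_{\rm Bessel}(\rho^2,y^2)+O(h)$. For $s=\sigma x$ with $x\asymp1$, we have $\rho=\sqrt x+O(h^2)$ and $d\rho/dx=1/(2\sqrt x)+O(h^2)$. Transforming back gives $\mathcal E\lesssim h$. This completes the proof of Theorem 1.2. ∎

## 4 Proof of optimality

### The logarithm in the bulk

Choose $h_j\downarrow0$ rapidly, and let $\ell_j\asymp h_j^{-\beta/2}$ be a zero of $\cos2x$. Put
$$V(s)=-1+\sum_jh_j^\beta\cos(2s/h_j)\,\chi_{[\pi/4,\ell_j]}(s/h_j).$$
We require that $h_1$ be small, that the supports be disjoint, and that $h_{j-1}\log(1/h_j)\to\infty$. The summands are continuous and have uniformly bounded $C^{0,\beta}$ norms. Since their supports are disjoint, $V\in C^{0,\beta}$.

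Fix $j$ and write $h=h_j$, $\ell=\ell_j$, $\varepsilon=h^\beta$ and $R=h_{j-1}/(2h)$. In the variable $x=s/h$, the potential on $|x|\le R$ is $-1+W$. Here $W$ is supported in $[0,\ell]$, satisfies $|W|\le\varepsilon$, and equals $\varepsilon\cos2x$ on $[\pi/4,\ell]$.

Take $M=5$ and $\eta_0=\varepsilon+1/R$. As before, the tail is $O(R^{-8})$. With $k=\sqrt{1+z}$ and $G^\infty_z(x,y)=ie^{ik|x-y|}/(2k)$, put
$$F_1(x)=\int G_z^\infty(x,s)W(s)G_z^\infty(s,0)\,ds,\qquad F=\chi\,\big(G^\infty_z(\cdot,0)-F_1\big),$$
where $\chi$ is a smooth cutoff at scale $R$.

We have $|F_1|+|F_1'|\lesssim\varepsilon\ell\,e^{-c\eta|x|}$. Apart from the cutoff terms, the residual is $-WF_1$, and its norm is $O(\varepsilon^2\ell^{3/2})=O(\varepsilon^{5/4})$. Hence $b\lesssim1$ on $\Gamma$, and $\int_\Gamma b\,|dz|\lesssim\eta_0$. Lemmas 2.1 and 2.2 give
$$K(0,0)=\frac1\pi+\frac1\pi\int_0^\ell W(s)\operatorname{Im}\int_\Gamma\frac{e^{2iks}}{4k^2}\,dz\,ds+O(\eta_0).$$

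The inner integral is $O(1)$ for all $s\ge0$. For $s\ge\pi/4$, substitute $dz=2k\,dk$ and integrate by parts twice. The path begins near $k=2i$ and ends at $k=1+O(\eta_0)$. Therefore
$$\int_\Gamma\frac{e^{2iks}}{4k^2}\,dz=\frac{e^{2is}}{4is}+O(s^{-2}+\eta_0).$$
Since $\varepsilon\ell\lesssim1$, it follows that
$$K(0,0)=\frac1\pi-\frac\varepsilon{4\pi}\int_{\pi/4}^\ell\frac{\cos^22s}s\,ds+O(\eta_0)=\frac1\pi-\frac{\varepsilon\log\ell}{8\pi}+O(\eta_0).$$

Now $\log\ell=\frac\beta2\log(1/h)+O(1)$ and $\eta_0=o(\varepsilon\log(1/h))$. The Dyson normalization multiplies $K(0,0)$ by $\pi$. This proves part 1.

### The Hölder rate at the soft edge

The rescaled potential is $x+\varepsilon|x|^{1+\beta}$, with $\varepsilon=h^{2\beta/3}$. Compare (2.4) for $\tilde K$ with the same identity for $K_{\rm Airy}$ and the potential $x$. For fixed $f,g\in C_0^\infty(-A,A)$ we obtain
$$\varepsilon\iint K_{\rm Airy}(x,y)\big(|x|^{1+\beta}-|y|^{1+\beta}\big)f(x)g(y)\,dx\,dy=O(\mathcal E).$$
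Choosing $f,g$ so that the integral is nonzero proves part 2.

### Polynomial coefficients

That the bulk rate $h$ is optimal was noted in [6]. We give an argument for all three cases. When an eigenvalue crosses $0$ as $h$ varies, $\tilde K(x,x)$ jumps by $|\sigma|\phi(t+\sigma x)^2$, where $\phi$ is the normalized eigenfunction. On one side of the crossing, $\mathcal E$ comes arbitrarily close to or exceeds half of this jump.

For $-h^2u''+(s^2-1)u$, crossings occur at $h=1/(2n+1)$. The Hermite functions satisfy $\psi_n(0)^2\asymp n^{-1/2}$ for even $n$, and $\psi_n(\sqrt{2n+1})^2\asymp n^{-1/6}$ [18, Chapter 8]. The jumps at $x=0$ thus have order $h$ at $t=0$ and order $h^{1/3}$ at $t=1$.

For $-h^2(su')'+(s/4-1)u$, crossings occur at $h=1/(n+\frac12)$. The eigenfunction is $h^{-1/2}e^{-s/(2h)}L_n(s/h)$, where $L_n$ here is the Laguerre polynomial. By the Mehler–Heine formula [18], the hard-edge jump at $x=1$ is asymptotic to $hJ_0(1)^2/4$. This completes the proof of Theorem 1.3. ∎

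## 5 Applications

### The operators of Bornemann's theorem

In the notation of [3, Theorem 1.3], substitute $x=n^\kappa s$ and divide by $n^{2\kappa'}$. This gives (1.1) with $h=1/n$ and coefficients
$$p_n=p_*+O(1/n),\qquad V_n=q_*-\omega+O(1/n)\qquad\text{in }C^1_{\rm loc}.$$
At the hard edge, the setting of [3] is $p(x)=p'(0)x+O(x^2)$, $q=\gamma^2/x+O(1)$ and $\lambda_n\to\infty$. The boundary condition imposed there for $\alpha<1$ is that of the principal solution, so it is the Friedrichs condition.

**Corollary 5.1.** *Under the hypotheses of [3, Theorem 1.3], and with the scalings given there, the following hold.*

1. *All three kernels converge locally uniformly. On bounded $J$, the compressions converge in trace norm and the processes converge in total variation. In particular, condition (1.4) of [3] always holds, condition (1.3) of [3] holds for bounded $J$, and the gap probabilities converge.*
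2. *The mean density converges locally uniformly to $\pi^{-1}\sqrt{(\omega-q_*)_+/p_*}$. If this function has unit mass, the convergence also holds in $L^1$.*
3. *Let $t_*$ be a soft edge. Suppose that, on its forbidden side and outside each neighbourhood of $t_*$, the $V_n$ are eventually bounded below by a positive constant. Suppose also that the Friedrichs condition holds at the endpoint on that side. Then the rescaled extreme point converges to the Tracy–Widom law.*
4. *The bulk error is $o(n^{-1}\log n)$. If $p_*,q_*\in C^{1,\beta}$, it is $O(1/n)$, and the soft-edge bounds of Theorem 1.2 hold with $h=1/n$.*

*Proof.* In the bulk and at the soft edge take $P=p_*(t)$ in (1.2). At the hard edge use the original variables, with $h=1$ and $P=\sigma_np'(0)/4$. The rescaled coefficients converge locally uniformly to those in Theorem 1.1, and the bounds near $0$ are immediate. This gives part 1.

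For part 2, apply the bulk statement with a general constant, $\sigma=h$, and centres $t_n\to t$. Then use Scheffé's lemma.

In part 3, for small $c>0$ we have $\tilde q_n(x)\ge x/2-o(1)$ on $0\le x\le cn^{2/3}$, and $\tilde q_n\gtrsim n^{2/3}$ beyond. So (1.3) holds.

For part 4, note that $\omega_1=O(h)$ and $\omega_2=o(h)$, and that $\omega_2=O(h^{1+\beta})$ in the Hölder case. Replacing $p_n(t),V_n(t)$ by their limits changes $\sigma$ only by a factor $1+O(1/n)$. ∎

Some global assumption is needed in part 3. A second well beyond $t_*$ puts a number of points of order $n$ into the rescaled half-line.

### Fixed rough coefficients

**Corollary 5.2.** *Let $p,V$ in (1.1) be independent of $h$, with $1/p,V\in L^1_{\rm loc}$, and let $H$ be admissible for each $h$.*

1. *For almost every $t$, locally uniformly in $x,y$,*
$$hK(t+hx,t+hy)\to\frac{\sin k(x-y)}{\pi(x-y)},\qquad k=\sqrt{\max(-V(t),0)/p(t)} .$$
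2. *Let $p$ be continuous and positive at $t$, let $V$ be bounded near $t$, and let $E>0$. The scaling $\sigma=\pi h\sqrt{p(t)/E}$ gives the Dyson limit if and only if $s\mapsto\int_t^sV$ has derivative $-E$ at $t$.*
3. *Let $p$ be as in part 2, let $V$ be Lipschitz near $t$ with $V(t)=0$, and let $V_1\neq0$. The scaling $\sigma=h^{2/3}(p(t)/V_1)^{1/3}$ gives the Airy limit if and only if $V$ is differentiable at $t$ with $V'(t)=V_1$.*

*Proof.* Part 1 is Theorem 1.1 at the Lebesgue points of $1/p$ and $V$.

In parts 2 and 3 the rescaled potentials are locally uniformly bounded, so both directions of Theorem 1.1 apply. In part 2, weak convergence is equivalent to pointwise convergence of the primitives. In part 3, the functions $\tilde q=V(t+\sigma x)/(V_1\sigma)$ are uniformly Lipschitz, so weak convergence is equivalent to pointwise convergence. ∎

### Classical orthogonal polynomials

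The Hermite, Laguerre and Jacobi operators are computed in [3, Section 3]. With $h=1/n$, for example, the GUE corresponds to $p=1$ and $V=s^2-2-h$. The LUE corresponds to
$$p=s,\qquad V=\frac{h^2\alpha^2}{4s}+\frac s4-1-\frac{(\alpha+1)h}2 .$$
For fixed $\alpha$, Theorem 1.2 gives the errors $O(n^{-1})$, $O(n^{-2/3+1/3})=O(n^{-1/3})$ and $O(n^{-1})$ in the bulk, at the soft edge and at the hard edge. Corollary 5.1 gives the Tracy–Widom law. These conclusions are classical for the ensembles in question (see [1] for the GUE), but here they follow from the coefficients alone.

## A Appendix: the model operators

Write $x_<=\min(x,y)$ and $x_>=\max(x,y)$, and use principal square roots. For the operators
$$-u''+cu,\qquad-u''+xu,\qquad-4(xu')'+(\alpha^2/x-1)u,$$
the last with the Friedrichs condition at $0$, the Green's kernels are
$$\begin{gathered}\frac{i\,e^{i\sqrt{z-c}\,|x-y|}}{2\sqrt{z-c}},\qquad i\pi\operatorname{Ai}(x_>-z)\,(\operatorname{Ai}-i\operatorname{Bi})(x_<-z),\\ \frac{i\pi}4J_\alpha\big(\sqrt{(1+z)x_<}\big)\,H_\alpha^{(1)}\big(\sqrt{(1+z)x_>}\big).\end{gathered}\tag{A.1}$$

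By Stieltjes inversion the measures $\mu^\infty_{xy}$ are absolutely continuous; see [3, Appendix A.2]. Their masses on $(-\infty,0)$, with $c=-\pi^2$ in the first case, are
$$K_{\rm Dyson}(x,y)=\frac{\sin\pi(x-y)}{\pi(x-y)},\qquad K_{\rm Airy}(x,y)=\int_0^\infty\operatorname{Ai}(x+\lambda)\operatorname{Ai}(y+\lambda)\,d\lambda,$$
$$K^{(\alpha)}_{\rm Bessel}(x,y)=\frac14\int_0^1J_\alpha(\sqrt{\lambda x})J_\alpha(\sqrt{\lambda y})\,d\lambda .$$

For $|\arg w|\le\pi$ and $j=0,1$, the standard Airy asymptotics [15] give
$$|\operatorname{Ai}^{(j)}(w)|\lesssim\langle w\rangle^{j/2-1/4}\exp\big(-\tfrac23\operatorname{Re}w^{3/2}\big).$$
Moreover, $(\operatorname{Ai}-i\operatorname{Bi})(w)=2e^{-\pi i/3}\operatorname{Ai}(we^{2\pi i/3})$. For $\operatorname{Im}w<0$ this function obeys the same bound with the opposite sign in the exponent.

Consequently the second kernel in (A.1) satisfies, for $\operatorname{Im}z>0$, $\zeta\ne y$ and $j=0,1$,
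$$|\partial_\zeta^jG^\infty_z(\zeta,y)|\lesssim\langle\zeta-z\rangle^{j/2-1/4}\langle y-z\rangle^{-1/4}e^{-\Phi},\qquad\Phi=\Big|\int_y^\zeta\operatorname{Re}\sqrt{s-z}\,ds\Big|. \tag{A.2}$$
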